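\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\initial}{in}
\newcommand{\kk}{\bm{k}}
\newcommand{\ttt}{\bm{t}}
\newcommand{\mm}{\bm{m}}
\newcommand{\ww}{\bm{w}}
\newcommand{\ee}{\bm{e}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\one}{\bm{1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{ThmA}{Theorem~\ref{t:persistence}}
\newtheorem*{ThmB}{Theorem~\ref{t:equations}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Multigraded Persistence]{Uniform persistence for multigraded Hilbert functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

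\begin{abstract}
We prove a multigraded Gotzmann persistence theorem. If the Hilbert function of a standard multigraded module agrees with a polynomial $P$ on a box of fixed size, and there are no later relations, then it agrees with $P$ from that box onwards. This holds over every commutative ring and for every box beyond an effective threshold that depends only on $P$. As a consequence, the multigraded Hilbert schemes of a smooth projective toric variety are defined by bilinear equations in every sufficiently ample translate of one finite set of degrees. This solves a problem of Maclagan and Smith. We also show that persistence can begin doubly exponentially later than regularity.
\end{abstract}

\maketitle

%%---------------------------------------------------------------
\section{Introduction}

The equations of the Hilbert scheme of projective space come from two theorems of Gotzmann \cite{Got}. The regularity theorem provides a degree $k$ in which all subschemes with Hilbert polynomial $P$ are cut out, and so places them in a Grassmannian. The persistence theorem identifies the image: an ideal generated in degree $k$ whose Hilbert function agrees with $P$ at $k$ and $k+1$ agrees with $P$ in all later degrees. Any sufficiently large $k$ will do, the threshold depends on $P$ alone, and the statement holds in families.

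Maclagan and Smith \cite{MS} extended the regularity theorem to smooth projective toric varieties. They singled out a multigraded persistence theorem, and the resulting equations for Hilbert schemes, as the central open problem of the subject. The purpose of this paper is to prove such a theorem with all three of the features just listed.

Several partial results are known. Crona \cite{Cro} proved that maximal growth of a bigraded Hilbert function persists along a coordinate line. The work closest to ours is Ablett's. For a toric variety \cite{Ab1} or a Mori dream space \cite{Ab2} of Picard rank $\rho$, she constructs $2^{\rho}$ degrees at which agreement with $P$ forces the Hilbert polynomial to be $P$. On a product of projective spaces, these are the vertices of one specially chosen unit cube. When $P$ is constant, she shows that every sufficiently distant unit cube works \cite{Ab2}. These theorems concern ideals over a field. For a single grading, persistence was extended to modules by Gasharov \cite{Gas}; see also \cite{Stahl}.

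The general multigraded problem is different in kind. There is usually no lexicographic ideal \cite{ACD}, and the Hilbert scheme of $\mathbb{P}^2\times\mathbb{P}^1$ can even be disconnected \cite{Cid}. Moreover, the terms of a polynomial in several variables can cancel arbitrarily far from the origin.

\begin{example}
The polynomial $(t_1-t_2-1)(t_1-t_2)(t_1-t_2+1)$ vanishes on every square $\{k,k+1\}^2$. By Lemma~\ref{l:difference}, it is the difference of two bigraded Hilbert polynomials. Hence there are arbitrarily distant unit squares on which persistence fails.
\end{example}

Our main theorem says that a slightly larger box always works. Let $R$ be a commutative ring, and let $T=R[y_{i,j}: 1\le i\le r,\ 0\le j\le n_i]$ have the $\mathbb{Z}^r$-grading $\deg(y_{i,j})=\ee_i$. Let $F$ be a free $T$-module with a finite basis in degree $\bm{0}$. We order vectors componentwise and write $\one=(1,\dotsc,1)$. For a polynomial $P$, let $\|P\|$ be the least integer that is at least $2$ and bounds the absolute values of the coefficients.

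\begin{ThmA}
There is a computable constant $C=C(r,d)$ with the following property. Let $P\in\mathbb{Q}[t_1,\dotsc,t_r]$ have degree at most $d$ in each variable, let $\kk\ge\|P\|^{C}\one$, and let $L\subseteq F$ be a graded submodule generated in degrees at most $\kk+(d+1)\one$. If $(F/L)_{\ttt}$ is locally free of rank $P(\ttt)$ for all $\ttt\in\kk+\{0,\dotsc,d+1\}^r$, then the same is true for all $\ttt\ge\kk$, and $L_{\ttt}=T_{\ttt-\kk}L_{\kk}$ in these degrees.
\end{ThmA}

The threshold does not depend on $R$, the number of variables or the rank of $F$. There is no condition on the relative sizes of the $k_i$, and $P$ is not assumed to be a Hilbert polynomial.

The proof replaces Macaulay's theorem by real algebraic geometry. We approximate the set of standard monomials by a small Stanley decomposition, so that the signed error is counted by a polynomial. An isoperimetric inequality bounds the growth of this error from above. In the other direction, every polynomial satisfies, at every distant point, an approximate weighted Euler identity with \emph{positive} weights. The two estimates are compatible only if the isoperimetric inequality is nearly an equality, and this yields a much better approximation. After a bounded number of rounds the error is zero.

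Now let $X$ be a smooth projective toric variety with Cox ring $S$. Let $\bm{c}_1,\dotsc,\bm{c}_r$ be the Hilbert basis of its nef semigroup $\mathcal{K}$, and set
\[
\bm{c}=\textstyle\sum_i\bm{c}_i,\qquad
\mathcal{D}_d=\bigl\{\textstyle\sum_i a_i\bm{c}_i : a_i\in\{0,\dotsc,d+1\}\bigr\}.
\]
For a finite set of degrees $\mathcal{D}$, the scheme $H^P_{S_{\mathcal{D}}}$ of Haiman and Sturmfels \cite{HS} is defined by bilinear incidence equations in a product of Grassmannians.

\begin{ThmB}
There is a computable constant $C$, independent of $P$, such that $\Hilb^P_X\cong H^P_{S_{\kk+\mathcal{D}_d}}$ whenever $\deg P\le d\le\dim X$ and $\kk\in\|P\|^C\bm{c}+\mathcal{K}$.
\end{ThmB}

In \cite{MS}, the set of degrees is found by a search that depends on $P$, and the result is a closed embedding. Here one set $\mathcal{D}_{\dim X}$ serves for all $P$, and the map is an isomorphism. We prove the theorem for arbitrary projective schemes. If one is free to choose special degrees, then Ablett's $2^\rho$ degrees can be reduced to two; see Theorem~\ref{t:two}.

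For $r=1$, Gotzmann's theorem is sharper than ours: it uses a box of side one and applies from the regularity bound onwards. Neither feature survives in general. The side of the box must grow linearly with $d$ as soon as $r=2$ (Example~\ref{e:side}). There are also Hilbert polynomials of degree at most $8$ whose regularity bound is polynomial in $r$, but for which persistence fails at a degree $\kk\ge 2^{2^{r-1}}\one$ (Theorem~\ref{t:late}). Our constant $C(r,d)$ comes from quantifier elimination, and we do not determine its best value.

Section~\ref{s:cells} introduces the Stanley decompositions that we use and proves the isoperimetric inequality. Section~\ref{s:euler} establishes the approximate Euler identity. The persistence theorem is proved in Section~\ref{s:persistence}. Section~\ref{s:lower} contains the lower bounds, and Section~\ref{s:hilb} treats Hilbert schemes.

%%---------------------------------------------------------------
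\section{Stable Systems and Stanley Decompositions}\label{s:cells}

This section studies the growth of a set of standard monomials inside one summand of a Stanley decomposition. Fix $d\ge0$ and write $\square(\kk)=\kk+\{0,\dotsc,d+1\}^r$. For a function $f$, set $\Delta_if(\ttt)=f(\ttt+\ee_i)-f(\ttt)$.

A \emph{monomial} of $F$ is a monomial of $T$ times a basis element. The variables $y_{i,0},\dotsc,y_{i,n_i}$ form the $i$th \emph{block}, and $j$ is the \emph{index} of $y_{i,j}$. A \emph{lowering} replaces one factor of a monomial by a variable of smaller index in the same block; the inverse operation is a \emph{raising}. For a set $A$ of monomials, $A_{\ttt}$ denotes its subset of degree $\ttt$.

\begin{definition}
A \emph{stable system} on $\square(\kk)$ is a set $A$ of monomials with degrees in $\square(\kk)$ that is closed under lowering and under passing to divisors with degree in $\square(\kk)$.
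\end{definition}

If a monomial submodule is strongly stable, meaning closed under raising, then its standard monomials in these degrees form a stable system.

\begin{definition}
Let $\mm\ge\one$. For a monomial $u$ of degree at least $\mm$, let $u|_{\mm}$ be the divisor obtained by keeping, for each $i$, the $m_i$ factors of largest index in block $i$. If $\nu$ has degree $\mm$, then $[\nu]=\{u : u|_{\mm}=\nu\}$ is a \emph{cell} of \emph{level} $\mm$. Its \emph{type} is the vector $\bb$ in which $\beta_i$ is the smallest index of a factor of $\nu$ in block $i$.
\end{definition}

The cell $[\nu]$ consists of the products of $\nu$ with monomials in the variables $y_{i,j}$, $j\le\beta_i$. The cells of level $\mm$ therefore form a Stanley decomposition of $F_{\ge\mm}$, and
\begin{equation}\label{cellsize}
|[\nu]_{\ttt}|=\prod_{i=1}^r\binom{t_i-m_i+\beta_i}{\beta_i}\qquad\text{for }\ttt\ge\mm .
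\end{equation}
This decomposition is due to Eliahou and Kervaire \cite{EK}; its multigraded form appears in \cite{Cro} and \cite{Ab1}. We use two elementary properties.
\begin{enumerate}
\item[(C1)] If $\mm'\ge\mm$, then the part of $[\nu]$ in degrees at least $\mm'$ is a union of $|[\nu]_{\mm'}|$ cells of level $\mm'$, each of type at most $\bb$.
\item[(C2)] If $u'$ is a lowering or a divisor of $u$ and has degree at least $\mm$, then $u'|_{\mm}$ is obtained from $u|_{\mm}$ by a possibly empty sequence of lowerings.
\end{enumerate}
The second holds because neither operation increases the $j$th largest index in a block.

The next lemma says that the density of a stable system in a cell cannot increase with the degree. It drops by a definite amount unless the cell is almost full or almost empty.

\begin{lemma}\label{l:growth}
Let $A$ be a stable system on $\square(\kk)$ and let $[\nu]$ be a cell of level $\mm\le\kk$ and type $\bb$. Set $c(\ttt)=|[\nu]_{\ttt}|$, $a(\ttt)=|A\cap[\nu]_{\ttt}|$ and $b=c-a$. Whenever $\ttt,\ttt+\ee_i\in\square(\kk)$, the number
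\begin{align*}
D_i(\ttt)&:=(t_i-m_i+1)\Delta_ib(\ttt)-\beta_ib(\ttt)\\
&\phantom{:}=\beta_ia(\ttt)-(t_i-m_i+1)\Delta_ia(\ttt)
\end{align*}
is nonnegative. Moreover, $\sum_iD_i(\kk)\ge\frac12\min\{a(\kk),b(\kk)\}$.
\end{lemma}

\begin{proof}
The two expressions agree because $(t_i-m_i+1)\Delta_ic=\beta_ic$. Suppose first that $r=1$, and put $s=t-m$. We claim that
\begin{equation}\label{oneblock}
D(t)\ge a(t)b(t)/c(t).
\end{equation}
If $\beta=0$ or $b(t)=0$, this follows from $\Delta b\ge0$. Otherwise, encode $\nu y_0^{u_0}\dotsm y_\beta^{u_\beta}\in[\nu]_t$ by the set
\[
\{\,j+u_\beta+\dotsb+u_{\beta-j+1} : 1\le j\le\beta\,\}.
\]
This is a bijection onto the $\beta$-subsets of $\{1,\dotsc,s+\beta\}$. Let $U_t$ be the family encoding $[\nu]_t\setminus A$. Multiplication by $y_0$ gives $U_t\subseteq U_{t+1}$. Since $A$ is closed under lowering, $U_{t+1}$ is closed under replacing an element of a set by a larger nonmember in $\{1,\dotsc,s+\beta+1\}$. So if a $(\beta-1)$-set lies in the shadow of $U_t$, then adjoining $s+\beta+1$ gives a member of $U_{t+1}\setminus U_t$.

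Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem~13.31]{Lov} states that $\binom{x}{\beta}$ sets of size $\beta$, with $x\ge\beta$ real, have a shadow of size at least $\binom{x}{\beta-1}$. Write $b(t)=\binom{z+\beta-1}{\beta}$ with $1\le z\le s+1$. We obtain $\Delta b\ge\beta b/z$. Since $b/c\ge(z/(s+1))^\beta$, Bernoulli's inequality gives
\[
D\ge\beta b\Bigl(\frac{s+1}{z}-1\Bigr)\ge\beta b\Bigl(1-\frac{z}{s+1}\Bigr)\ge b\Bigl(1-\frac bc\Bigr),
\]
which is \eqref{oneblock}.

For general $r$, the set $[\nu]_{\ttt}$ is a product of $r$ finite sets, and $D_i(\ttt)$ is the sum of the one-block quantities over the lines in direction $i$. Hence $D_i(\ttt)\ge0$. Give $[\nu]_{\kk}$ the uniform measure. By \eqref{oneblock}, $D_i(\kk)/c(\kk)$ is at least the average variance of the indicator function of $A$ along these lines. The Efron--Stein inequality \cite[Theorem~3.1]{BLM} says that the sum of these $r$ averages is at least the total variance $ab/c^2$. Thus $\sum_iD_i(\kk)\ge ab/c\ge\frac12\min\{a,b\}$.
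\end{proof}

%%---------------------------------------------------------------
\section{An Approximate Euler Identity}\label{s:euler}

A polynomial $f$ that is homogeneous of degree $\gamma$ for weights $\ww$ satisfies $\sum_iw_it_i\partial_if=\gamma f$. We show that an arbitrary polynomial nearly satisfies such an identity at each distant point, however much its terms cancel there. The method, curve selection followed by Puiseux expansion, is the usual one for inequalities of {\L}ojasiewicz type. From now on, $\kappa$ denotes $\min_ik_i$ and $\kk^{\bb}=\prod_ik_i^{\beta_i}$.

\begin{lemma}\label{l:euler}
For positive integers $r,n,\alpha$, there is a computable positive integer $C_0$ with the following property. Let $h\ge2$ be an integer. Let $f\in\mathbb{Q}[t_1,\dotsc,t_r]$ have degree at most $n$ in each variable, and suppose that the numerators and denominators of its coefficients are at most $h^\alpha$ in absolute value. Let $\kk\in\mathbb{R}^r$, $N>0$ and $G\ge0$ satisfy $\kappa\ge h^{C_0}$ and
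\begin{equation}\label{eulerhyp}
|f(\kk)|\le N+hG/\kappa,\qquad |k_i\partial_if(\kk)|\le hG\quad\text{for all }i.
\end{equation}
Then there are real numbers $M,\gamma,w_1,\dotsc,w_r$ with $h\le M\le h^{C_0}$, $|\gamma|\le M$ and $1\le w_i\le M$ such that
\begin{equation}\label{euler}
\Bigl|\sum_iw_ik_i\partial_if(\kk)-\gamma f(\kk)\Bigr|\le M^{-\alpha}(N+G),
\end{equation}
and each $\bb\in\{0,\dotsc,n\}^r$ is of one of three kinds:
\begin{itemize}
\item \emph{small:} $\ww\cdot\bb\le\gamma-1$ and $\kk^{\bb}\le M^{-\alpha}N$;
\item \emph{critical:} $\ww\cdot\bb=\gamma$ and $\kk^{\bb}\ge N/h^{C_0}$;
\item \emph{large:} $\ww\cdot\bb\ge\gamma+1$ and $\kk^{\bb}\ge M^{\alpha}N$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace each occurrence of $h^{C_0}$ by a real variable $\theta\ge1$. Let $\Phi(f,h,\theta)$ be the assertion that suitable $M,\gamma,\ww$ exist for all admissible $(\kk,N,G)$. This is a first-order formula over $\mathbb{R}$ in $h$, $\theta$ and the coefficients of $f$.

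Fix $f$ and $h$. We first show that $\Phi$ holds for all large $\theta$. If not, it fails on a half-line, since the set of such $\theta$ is semialgebraic. Definable choice \cite[Chapter~6]{vdD} gives a counterexample $(\kk,N,G)$ that is a semialgebraic function of $\theta$. By Puiseux's theorem, after substituting $\theta=s^p$ for some positive integer $p$, its components are convergent Laurent series in $1/s$. Let $w_i$ and $\gamma$ be the degrees in $s$ of $k_i$ and $N$. They are integers, and $w_i\ge1$ because $k_i\ge\theta$. Put $M=\max\{h,|\gamma|,w_1,\dotsc,w_r\}$, which does not depend on $s$.

The series $\kk^{\bb}/N$ is positive of degree $\ww\cdot\bb-\gamma$. Hence each $\bb$ is small, critical or large for $s\gg0$. Next put $\varphi(s)=f(\kk(s))$. As $sk_i'/k_i\to w_i$, we have
\[
s\varphi'=\sum_iw_ik_i\partial_if(\kk)+o(G).
\]
If $\deg\varphi\le\gamma$, then $s\varphi'-\gamma\varphi$ has degree less than $\gamma$ and so is $o(N)$. If $\deg\varphi>\gamma$, then $N=o(|\varphi|)$, so \eqref{eulerhyp} gives $\varphi=o(G)$ and hence $s\varphi'-\gamma\varphi=o(G)$. In both cases \eqref{euler} holds for $s\gg0$. This contradicts the choice of $(\kk,N,G)$.

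By Tarski's quantifier elimination \cite{BCR}, we can compute finitely many integer polynomials in $h$, $\theta$ and the coefficients of $f$ whose signs determine the truth of $\Phi$. Substitute the given $f$ and $h$ and clear denominators. This produces integer polynomials in $\theta$ with coefficients bounded by $h^{C'}$, for a computable integer $C'$. Those that are nonzero have no root beyond $1+h^{C'}$. So the truth value of $\Phi$ is constant beyond that point, and we may take $C_0=C'+2$.
\end{proof}

Lemma~\ref{l:growth} bounds finite differences from one side only, whereas Lemma~\ref{l:euler} concerns derivatives. To connect them we need an interpolation formula with positive coefficients. Let $\tau=1+\Delta$ be the shift operator on $\mathbb{Q}[t]$.

\begin{lemma}\label{l:average}
There are positive rational numbers $p_0,\dotsc,p_{d+1}$ and $q_0,\dotsc,q_d$ with $\sum p_j=\sum q_j=1$, and rational numbers $\mu_s$, such that
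\[
\Bigl(\sum_jp_j\tau^j\Bigr)\partial=\Bigl(\sum_jq_j\tau^j\Bigr)\Delta+\sum_{s>d+1}\mu_s\Delta^s .
\]
\end{lemma}

\begin{proof}
For $m\ge1$, define $E_m$ by $\sum_{j\ge1}j^mz^j=m!\,zE_m(z)/(1-z)^{m+1}$. Then $m!E_m$ is an Eulerian polynomial, so $E_m$ has degree $m-1$ and positive coefficients with sum $1$; see \cite[\S1.4]{Sta}. Put $z=e^x$. The left side is the $m$th derivative of $1/(1-e^x)$, whose polar part at $x=0$ is $(-1)^{m+1}m!\,x^{-m-1}$. Therefore
\[
zE_m(z)=\bigl((z-1)/x\bigr)^{m+1}+O(x^{m+1}).
\]
It follows that $xE_{d+2}(z)-(z-1)E_{d+1}(z)$ is a power series in $z-1$ of order greater than $d+1$. Now substitute $z=\tau$ and $x=\log(1+\Delta)=\partial$.
\end{proof}

%%---------------------------------------------------------------
\section{The Persistence Theorem}\label{s:persistence}

This section proves the main theorem. Throughout, $P$ has degree at most $d$ in each variable. We say that a stable system $A$ on $\square(\kk)$ \emph{realizes} $P$ if $|A_{\ttt}|=P(\ttt)$ for all $\ttt\in\square(\kk)$. In that case, Newton interpolation shows that $d!^rP$ has integer coefficients.

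We begin with degrees whose coordinates are polynomially related. Fix a positive integer $\lambda$ and put $n=2\lambda rd+2$.

\begin{definition}
A \emph{model of size $h$} is a union $B$ of at most $h$ cells that have types in $\{0,\dotsc,n\}^r$ and a common level $\ell\one$ with $1\le\ell\le h$. We write $P_B$ for the sum of the polynomials \eqref{cellsize} over these cells. Given $A$, we write $\dist(B)$ for the cardinality of the symmetric difference of $A_{\kk}$ and $B_{\kk}$.
\end{definition}

\begin{proposition}\label{p:improve}
There is a computable integer $C=C(r,d,\lambda)$ with the following property. Let $h\ge\max\{C,\|P\|\}$ be an integer, and suppose that $\kappa\ge h^C$ and $\max_ik_i\le\kappa^\lambda$. Let $A$ be a stable system on $\square(\kk)$ realizing $P$, and let $B$ be a model of size $h$.
\begin{enumerate}
\item If $\dist(B)=0$, then $P_B=P$ and $A_{\ttt}=B_{\ttt}$ for all $\ttt\in\square(\kk)$.
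\item If $N=\dist(B)>0$, then $h^{-C}N\le\kk^{\bb}\le CN$ for some $\bb\in\{0,\dotsc,n\}^r$, and there is a model $B'$ of size $h^C$ with $\dist(B')\le N/h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\alpha=3rn+3$ and take $C_0$ from Lemma~\ref{l:euler}. All implied constants below are computable and depend only on $r,d,\lambda$. We choose $C$ last, large compared with $C_0$ and these constants. Let $N=\dist(B)$ if this is positive; otherwise let $N$ be any positive real number. Let $\ell\one$ be the level of $B$, and set
\[
Q=P-P_B,\qquad g_i(\ttt)=k_i\Delta_iQ(\ttt),\qquad G=\max|g_i(\ttt)| .
\]
Here and below, $(i,\ttt)$ ranges over the pairs with $\ttt,\ttt+\ee_i\in\square(\kk)$.

\smallskip\noindent\emph{Step 1: the Euler identity.}
Let $f$ be obtained from $Q$ by applying the operator $\sum_jp_j\tau^j$ of Lemma~\ref{l:average} in each variable. We claim that
\begin{equation}\label{smooth}
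f(\kk)=Q(\kk)+O(G/\kappa),\quad k_i\partial_if(\kk)=\sum_{\ttt}\omega_i(\ttt)g_i(\ttt)+O(G/\kappa),
\end{equation}
where $\sum_{\ttt}\omega_i(\ttt)=1$ and every $\omega_i(\ttt)$ is at least a constant $\omega>0$.

The first formula holds because $f(\kk)$ is an average of the values of $Q$ on $\square(\kk)$. In the second, the weights are products of the numbers $p_j$ and $q_j$. The error is a bounded combination of the terms $k_i\Delta_i^sQ(\ttt)$ with $d+1<s\le n$, $\ttt\in\square(\kk)$ and $t_i=k_i$. For $s\ge d+1$ we have $\Delta_i^sQ=-\Delta_i^sP_B$. Applying $\Delta_i^s$ to a cell of $B$ replaces the $i$th factor of \eqref{cellsize} by $\binom{t_i-\ell+\beta_i}{\beta_i-s}$. Comparing cell by cell, we find for $s>d+1$ that
\[
0\le k_i\Delta_i^sP_B(\ttt)\le O(1/\kappa)\,k_i\Delta_i^{d+1}P_B(\ttt)\le O(1/\kappa)\,2^dG .
\]
This proves \eqref{smooth}.

The coefficients of $f$ are $O(h^{rn+1})$ and have bounded denominators, and $|Q(\kk)|\le N$. So Lemma~\ref{l:euler} applies and provides $M$, $\gamma$ and $\ww$.

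\smallskip\noindent\emph{Step 2: dividing the error into pieces.}
Put $\delta=M^{-3}$ and $m_i=\lceil\delta k_i\rceil$. Because $h\le M\le h^{C_0}$ and $C$ is large,
\[
1/\kappa\le\delta,\qquad m_i\le k_i/2,\qquad m_i-\ell\ge\delta k_i/2\ge\sqrt\kappa .
\]
An \emph{inner piece} is a cell of $B$. An \emph{outer piece} is a cell of level $\mm$ that is disjoint from $B$ and meets $A_{\kk}$. Every $u\in A\setminus B$ lies in an outer piece, since $u|_{\kk}\in A$. With the notation of Lemma~\ref{l:growth}, put $x(\ttt)=-b(\ttt)$ for an inner piece and $x(\ttt)=a(\ttt)$ for an outer piece. When the argument of $a$, $b$, $c$ or $x$ is omitted, it is $\kk$. Summing over all pieces gives
\[
Q(\ttt)=\sum x(\ttt)\quad\text{for }\ttt\in\square(\kk),\qquad \sum|x|=\dist(B)\le N .
\]

Take a monomial of $A_{\kk}$ in an outer piece of type $\bb$, and list the factors in block $i$ by decreasing index. Keep the first $\ell$ of them. Lower the next $m_i-\ell$ to an arbitrary monomial in $y_{i,0},\dotsc,y_{i,\beta_i}$, and lower the rest to $y_{i,0}$. Doing this in every block does not change the cell of level $\ell\one$, so
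\[
\prod_i\binom{m_i-\ell+\beta_i}{\beta_i}\le|A_{\kk}\setminus B|\le\min\{P(\kk),N\}.
\]
If some $\beta_i>n$, the left side is at least $\kappa^{(n+1)/2}/(n+1)!$, which exceeds $P(\kk)=O(h\kappa^{\lambda rd})$. Hence $\bb\in\{0,\dotsc,n\}^r$. The same inequality now gives $\kk^{\bb}=O(M^{3rn}N)$, so \emph{no outer piece has large type}. Note also that, for every piece, $c$ and $\kk^{\bb}$ agree up to a constant factor.

\smallskip\noindent\emph{Step 3: the upper bound on growth.}
For a piece of level $\mm'$ and type $\bb$, Lemma~\ref{l:growth} gives
\[
k_i\Delta_ix(\ttt)=\frac{k_i}{t_i-m_i'+1}\bigl(\beta_ix(\ttt)-D_i(\ttt)\bigr).
\]
The fraction is $1+O(\delta)$, and in particular at least $\frac12$. We also have $x(\ttt)\le x+O(\delta)|x|$ on $\square(\kk)$. For an inner piece, this holds because $b(\ttt)$ is nondecreasing. For an outer piece, it holds because $a(\ttt)/c(\ttt)$ is nonincreasing and $c(\ttt)/c=1+O(1/\kappa)$. Summing over the pieces, we can write
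\begin{equation}\label{slack}
g_i(\ttt)=\sum\beta_ix+C_1\delta N-\sigma_i(\ttt),\qquad \sigma_i(\ttt)\ge\tfrac12\sum D_i(\ttt)\ge0,
\end{equation}
for a constant $C_1$. Let $\sigma=\max\sigma_i(\ttt)$. From \eqref{slack} and the last assertion of Lemma~\ref{l:growth}, we get
\begin{equation}\label{sigma}
G\le O(N)+\sigma,\qquad\sum\min\{a,b\}\le4r\sigma .
\end{equation}

\smallskip\noindent\emph{Step 4: comparing the estimates.}
Substitute \eqref{smooth} and \eqref{slack} into \eqref{euler}. Since $w_i\ge1$, $\omega_i(\ttt)\ge\omega$ and $\sigma_i(\ttt)\ge0$, we obtain
\[
\sum(\gamma-\ww\cdot\bb)x+\omega\sigma\le O(M\delta N)+O(MG/\kappa)+M^{-\alpha}(N+G).
\]
By \eqref{sigma}, the right side is $O(M^{-2})(N+\sigma)$. On the left, a critical piece contributes $0$, while a small outer piece or a large inner piece contributes at least $|x|$. Only the small inner pieces remain. There are at most $h$ of them, and each has $|x|\le c=O(M^{-\alpha}N)$ and $|\gamma-\ww\cdot\bb|=O(M)$. Hence both their contribution and their total $|x|$ are $O(N/M^2)$. Absorbing the term $O(M^{-2})\sigma$ into the left side and using \eqref{sigma} again gives
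\begin{equation}\label{key}
\sigma+\sum_{\text{noncritical}}|x|+\sum_{\text{critical}}\min\{a,b\}=O(N/M^2).
\end{equation}

\smallskip\noindent\emph{Step 5: proof of {\rm(1)}.}
By \eqref{sigma} and \eqref{key}, we have $G=O(N)$ for every $N>0$. Thus $G=0$. Since $Q(\kk)=0$, the polynomial $Q$ vanishes on $\square(\kk)$. In particular $\Delta_i^{d+1}P_B(\kk)=0$, which forces $\beta_i\le d$ for every cell of $B$. So $Q$ has degree at most $d$ in each variable, and therefore $Q=0$. There are no outer pieces, so $A_{\ttt}\subseteq B_{\ttt}$ on $\square(\kk)$, and these sets have the same cardinality.

\smallskip\noindent\emph{Step 6: proof of {\rm(2)}.}
Call a critical piece \emph{wrong} if $|x|>c/2$. Every other critical piece has $|x|=\min\{a,b\}$. As $\sum|x|=N$, estimate \eqref{key} shows that a wrong piece exists. The sum of $c$ over the wrong pieces is at most $2N$. Hence each wrong piece satisfies $h^{-C_0}N\le\kk^{\bb}=O(N)$, and their number $W$ is $O(h^{C_0})$. This proves the first assertion.

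Put $\ell'=\ell+W$, so that $\ell'\le m_i$ for all $i$. Let $[\nu]$ be a wrong outer piece of type $\bb$, and let $p$ be the number of factors of $\nu$ in block $i$ with index greater than $\beta_i$. We claim that $p<\ell'$. We may assume that $p\ge\ell$. For $0\le j\le p-\ell$, lower the $j$ smallest of these factors to $y_{i,\beta_i}$. This gives distinct cells of level $\mm$ and type $\bb$, all inside the same cell of level $\ell\one$. Each contains at least as many elements of $A_{\kk}$ as $[\nu]$ does, so each is a wrong outer piece. Thus $p-\ell+1\le W$, as claimed.

It follows that $[\nu|_{\ell'\one}]$ also has type $\bb$. This cell contains $[\nu]$, is disjoint from $B$, and has $(1+O(\delta))c$ elements of degree $\kk$. Form $B'$ from $B$ by deleting the wrong inner pieces, refining the others to level $\ell'\one$ by (C1), and adding $[\nu|_{\ell'\one}]$ for each wrong outer piece $[\nu]$. There are at most $h(\ell'+n)^{rn}+W$ cells, so $B'$ is a model of size $h^C$. A piece that is not wrong contributes at most $|x|$ to $\dist(B')$, and a wrong piece contributes at most $\min\{a,b\}+O(\delta c)$. By \eqref{key}, we have $\dist(B')=O(N/M^2)\le N/h$.
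\end{proof}

We now iterate this proposition and remove the restriction on $\kk$. The second part of the proof fixes the degrees in some blocks and regards the result as a module over the other blocks, as in \cite[\S3]{Ab2}. Here it is essential that our bounds do not depend on the rank of $F$.

\begin{theorem}\label{t:stable}
There is a computable constant $C=C(r,d)$ with the following property. If $\kk\ge\|P\|^C\one$ and $A$ is a stable system on $\square(\kk)$ realizing $P$, then there is a union $B$ of cells of a common level $\ell\one$, with $\ell\le\|P\|^C$, such that $A_{\ttt}=B_{\ttt}$ for $\ttt\in\square(\kk)$ and $|B_{\ttt}|=P(\ttt)$ for $\ttt\ge\ell\one$.
\end{theorem}

\begin{proof}
Reorder the blocks so that $k_1\ge\dotsb\ge k_r$. We prove, by descending induction on $j$, that for each $\lambda$ the theorem holds under the extra hypothesis $k_1\le k_j^\lambda$, with a constant that also depends on $j$ and $\lambda$. The case $j=\lambda=1$ is the theorem.

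Let $j=r$, and take $C$ from Proposition~\ref{p:improve}. Put $h_0=\max\{C+1,\|P\|\}$, $h_{s+1}=h_s^C$ and $J=2(n+1)^r$. Since $h_{J+1}$ is bounded by a fixed power of $\|P\|$, we may assume that $\kappa\ge h_{J+1}$. Start with the empty model $B_0$. As long as $s\le J$ and $N_s=\dist(B_s)>0$, the proposition provides a type $\bb_s$ and a model $B_{s+1}$ of size $h_{s+1}$. These satisfy
\[
\kk^{\bb_{s+2}}\le CN_{s+2}\le\frac{CN_s}{h_sh_{s+1}}\le\frac{C}{h_s}\,\kk^{\bb_s}<\kk^{\bb_s}.
\]
So $\bb_0,\bb_2,\bb_4,\dotsc$ are distinct. There are only $(n+1)^r$ types, so $N_s=0$ for some $s\le J$. Part~(1) of the proposition finishes this case.

Now let $j<r$. Write $\ttt=(\ttt',\ttt'')$, where $\ttt'$ consists of the first $j$ coordinates. For each $\ttt''\in\square(\kk'')$, the sets $A_{(\ttt',\ttt'')}$ form a stable system on $\square(\kk')$ in a free module over the first $j$ blocks. It realizes $P(\,\cdot\,,\ttt'')$. Let $C'$ be the constant for $j$ blocks and exponent $\lambda$ given by the previous paragraph. Since $k_{j+1}\ge\|P\|$, there is an integer $\lambda'\ge1$, depending only on $r,d,j,\lambda$, such that
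\[
m:=k_{j+1}^{\lambda'}\ge\|P(\,\cdot\,,\ttt'')\|^{C'}\qquad\text{for all }\ttt''\in\square(\kk'').
\]
If $k_j\le m$, then $k_1\le k_{j+1}^{\lambda\lambda'}$ and the induction hypothesis applies. So assume that $k_j>m$. Then the previous paragraph applies to each of the systems just described.

For a monomial $u$ of degree $(\ttt',\ttt'')$, with $\ttt'\ge m\one$ and $\ttt''\in\square(\kk'')$, put
\[
\bar u=u|_{(m\one,\ttt'')},\qquad u^*=\bar u\prod_{i\le j}y_{i,0}^{k_i-m}.
\]
We have just shown two things. If $\deg u\in\square(\kk)$, then $u\in A$ if and only if $u^*\in A$. And in every degree $\ttt$ under consideration, exactly $P(\ttt)$ monomials $u$ satisfy $u^*\in A$.

Put $\tilde{\kk}=(m\one,\kk'')$ and $\tilde A=\{u : \deg u\in\square(\tilde{\kk}),\ u^*\in A\}$. If $v$ is a lowering or a divisor of $u$, with degree in $\square(\tilde{\kk})$, then (C2) shows that $v^*$ is obtained by lowerings from a divisor of $u^*$. Hence $\tilde A$ is a stable system realizing $P$. The vector $\tilde{\kk}$ is nonincreasing, has the same minimum as $\kk$, and satisfies $\tilde k_1=\tilde k_{j+1}^{\lambda'}$. The induction hypothesis gives the required union $B$ for $\tilde A$. For $\deg u\in\square(\kk)$ we have
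\[
u\in A\iff\bar u\in\tilde A\iff\bar u\in B\iff u\in B,
\]
so the same $B$ serves for $A$.
\end{proof}

The passage from stable systems to arbitrary modules uses standard Gr\"obner basis techniques.

\begin{theorem}\label{t:persistence}
There is a computable constant $C=C(r,d)$ with the following property. Let $P\in\mathbb{Q}[t_1,\dotsc,t_r]$ have degree at most $d$ in each variable, let $\kk\ge\|P\|^{C}\one$, and let $L\subseteq F$ be a graded submodule generated in degrees at most $\kk+(d+1)\one$. If $(F/L)_{\ttt}$ is locally free of rank $P(\ttt)$ for all $\ttt\in\square(\kk)$, then the same is true for all $\ttt\ge\kk$, and $L_{\ttt}=T_{\ttt-\kk}L_{\kk}$ in these degrees.
\end{theorem}

\begin{proof}
Take $C$ from Theorem~\ref{t:stable}. Replacing $L$ by $L_{\ge\kk}$, we may assume that its generators have degrees in $\square(\kk)$. When $R$ is a field, call $L$ \emph{good} if it satisfies the conclusion of the theorem and the syzygies on a basis of $L_{\kk}$ are generated in the degrees $\kk+\ee_i$. We first show that every $L$ over a field is good.

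For a monomial module generated in degree $\kk$, the condition on syzygies is combinatorial. Given a monomial $u\in L$, form a graph on the monomials of $L_{\kk}$ that divide $u$, joining two when their least common multiple has degree $\kk+\ee_i$ for some $i$. The condition says that all these graphs are connected. In particular, goodness of a monomial module does not depend on the field.

Suppose that $L$ is strongly stable, and take $B$ from Theorem~\ref{t:stable}. By (C2), a monomial $u$ of degree at least $\kk$ lies in $TL_{\kk}$ if and only if $u|_{\kk}\in L_{\kk}$. This happens if and only if $u\notin B$. Hence $F/TL_{\kk}$ has Hilbert function $P$ in all degrees $\ttt\ge\kk$, and so $L=TL_{\kk}$. In the graph of $u$, every vertex other than $u|_{\kk}$ has a raising that still divides $u$. Thus the graph is connected and $L$ is good.

Next fix a monomial order, and let $L'$ be generated by the spaces $\initial(L_{\ttt})$ for $\ttt\in\square(\kk)$. We claim that $L$ is good if $L'$ is. Choose a basis of $L_{\kk}$ with distinct leading monomials. The syzygies on these monomials are generated by S-pairs of degrees $\kk+\ee_i$, and these reduce to zero because $\initial(L_{\kk+\ee_i})=T_{\ee_i}\initial(L_{\kk})$. By the theorems of Buchberger and Schreyer \cite[Chapter~15]{Eis}, our basis is a Gr\"obner basis of $TL_{\kk}$, and its syzygies are generated in the same degrees. Counting dimensions on $\square(\kk)$ gives $L=TL_{\kk}$, which proves the claim.

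A monomial module is a direct sum of ideals. Over $\mathbb{Q}$, their initial ideals after a general change of coordinates in each block are strongly stable; see \cite{ACD} and \cite[\S15.9]{Eis}. So monomial modules are good over $\mathbb{Q}$, and hence over every field. A second use of the claim shows that all modules over a field are good.

Now let $R$ be local. For $\ttt\in\square(\kk)$, the module $L_{\ttt}$ is a free direct summand of $F_{\ttt}$, and the image of $L$ over the residue field is good. By Nakayama's lemma, $T_{\ttt-\kk}\otimes L_{\kk}\to L_{\ttt}$ is surjective for $\ttt\in\square(\kk)$. Thus $L=TL_{\kk}$. The kernel $K_i$ of this map for $\ttt=\kk+\ee_i$ is free and commutes with reduction. For each $\ttt\ge\kk$, the complex of finite free $R$-modules
\[
\bigoplus_iT_{\ttt-\kk-\ee_i}\otimes K_i\longrightarrow T_{\ttt-\kk}\otimes L_{\kk}\longrightarrow F_{\ttt}
\]
becomes exact over the residue field. So the middle term has a basis consisting of elements that come from the left and elements whose images are part of a basis of $F_{\ttt}$. The cokernel $(F/L)_{\ttt}$ is therefore free, and its rank is $P(\ttt)$.

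For general $R$, localization gives $L=TL_{\kk}$. Hence each $(F/L)_{\ttt}$ is finitely presented, and for $\ttt\ge\kk$ its stalks are free of rank $P(\ttt)$.
\end{proof}

%%---------------------------------------------------------------
\section{Persistence versus Regularity}\label{s:lower}

In this section, we show that neither the box nor the threshold in Theorem~\ref{t:persistence} can be as small as in Gotzmann's theorem. We work over a field, and write $Y=\mathbb{P}^{n_1}\times\dotsb\times\mathbb{P}^{n_r}$. For comparison, we first record a polynomial form of uniform regularity. The resolution used in the proof is due to Arapura \cite{Ara}.

\begin{lemma}\label{l:vanishing}
For each $d$ there is a computable constant $C$ with the following property. Let $Z\subseteq Y$ be a closed subscheme of dimension at most $d$, and let $p(s)=\chi(\OO_Z(s\one))$. If $\ttt\ge\bigl(\|p\|^C+(\dim Y)^2\bigr)\one$, then $\II_Z(\ttt)$ is globally generated, and neither $\II_Z(\ttt)$ nor $\OO_Z(\ttt)$ has higher cohomology.
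\end{lemma}

\begin{proof}
Write $p(s)=\sum_{j=1}^m\binom{s+a_j-j+1}{a_j}$ with $d\ge a_1\ge\dotsb\ge a_m\ge0$. By \cite{Got}, the ideal sheaf of $Z$ in the Segre embedding is $m$-regular. Let $m_i$ be the number of $j$ with $a_j\ge i$. Comparing coefficients of $s^i$ gives $m_i=O\bigl(\|p\|+(m_{i+1}+1)^{d+1}\bigr)$, so $m\le\|p\|^C$.

Let $e=\dim Y$, which we may assume is positive. The Segre embedding is projectively normal and $\OO_Y$ is $e$-regular. Hence $\II_Z\subseteq\OO_Y$ is $(m+e)$-regular. If a sheaf $\mathcal{F}$ on $Y$ is $\mu$-regular, then $H^0(\mathcal{F}(\mu\one))\otimes\OO_Y(-\mu\one)\to\mathcal{F}$ is surjective, and is surjective on sections after any twist by $s\one$ with $s\ge\mu$; see \cite[Lecture~14]{Mum}. The long exact sequence shows that its kernel is $(\mu+e)$-regular. Thus $\II_Z$ has a resolution whose $j$th term, for $j\ge0$, is a sum of copies of $\OO_Y(-(m+e+je)\one)$. After twisting by $\ttt$, the terms with $j<e$ are globally generated and have no higher cohomology. The lemma follows.
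\end{proof}

\begin{lemma}\label{l:difference}
Every $\Psi\in\mathbb{Z}[t_1,\dotsc,t_r]$ of degree $d$ is a difference $P-Q$ of Hilbert polynomials of subschemes of dimension at most $d$ in some $Y$. The subschemes can be defined by monomial ideals whose Hilbert functions equal $P$ and $Q$ for all $\ttt\ge\one$.
\end{lemma}

\begin{proof}
Expand $\Psi$ as an integer combination of the polynomials $\prod_i\binom{t_i+\beta_i}{\beta_i}$ with $\sum\beta_i\le d$, and separate the positive and negative terms. Represent each term, with its multiplicity, by coordinate subvarieties $\mathbb{P}^{\beta_1}\times\dotsb\times\mathbb{P}^{\beta_r}$, using disjoint sets of variables for distinct components.
\end{proof}

\begin{example}\label{e:side}
Apply Lemma~\ref{l:difference} to $\Psi=\prod_{j=-\ell}^{\ell}(t_1-t_2-j)$. The ideal with Hilbert polynomial $Q\ne P$ has Hilbert function $P$ on $\{k,\dotsc,k+\ell\}^2$ for every $k\ge1$. So, for odd $d$, the side $d+1$ in Theorem~\ref{t:persistence} cannot be replaced by $(d-1)/2$, whatever the threshold.
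\end{example}

The next theorem shows that the real algebraic geometry in our proof reflects the actual behavior of Hilbert functions. It uses the familiar fact that repeated squaring produces polynomials with doubly exponentially small minima.

\begin{theorem}\label{t:late}
For all large $r$, there is a product $Y$ of $r$ projective spaces and a Hilbert polynomial $P$ on $Y$, with $\deg P\le8$ and $\|P\|,\dim Y\le r^{O(1)}$, such that:
\begin{enumerate}
\item every subscheme with Hilbert polynomial $P$ satisfies the conclusion of Lemma~\ref{l:vanishing} for all $\ttt\ge r^{O(1)}\one$;
\item there is a degree $\kk\ge2^{2^{r-1}}\one$ such that, for each $\ell\le2^{2^{r-2}}$, some monomial ideal $I$ generated in the degrees $\kk+\{0,\dotsc,\ell\}^r$ satisfies $\dim(T/I)_{\ttt}=P(\ttt)$ in all these degrees, but $\dim(T/I)_{\ttt}>P(\ttt)$ for all sufficiently large $\ttt$.
\end{enumerate}
In particular, $C(r,8)$ must be at least a constant multiple of $2^r/\log r$.
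\end{theorem}

\begin{proof}
Put $n=r-1$ and
\[
E(\bm{x})=(2x_1-1)^2+\sum_{i=1}^{n-1}(x_{i+1}-x_i^2)^2+x_n^2 .
\]
This polynomial is positive and has compact sublevel sets, so it attains a minimum $\eta>0$ at some point $\bm{x}^*$. Evaluating at $x_i=2^{-2^{i-1}}$ shows that $\eta\le2^{-2^n}$. Each square in $E(\bm{x}^*)$ is at most $\eta$, so induction on $i$ gives $|x_i^*|\le\frac35$. Now put
\[
s=t_1+\dotsb+t_r,\qquad x_i=4nt_i/s-2,\qquad\Psi(\ttt)=s^7-s^8E(\bm{x})^2 .
\]
Then $\Psi$ is an integer polynomial of degree $8$, and the absolute values of its coefficients have sum at most $r^{O(1)}$. It is negative when $s>\eta^{-2}$.

Let $\ttt^*$ be the real point with $\bm{x}=\bm{x}^*$ and $s=\frac{15}{16}\eta^{-2}$. All its coordinates are at least $s/4n\ge2^{2^n}$. Obtain $\kk$ by rounding them up. Since $\ell\le\eta^{-1/2}$, on the real box $\kk+[0,\ell]^r$ we have $|\bm{x}-\bm{x}^*|\le r^{O(1)}\eta^{3/2}$. As $\nabla E(\bm{x}^*)=0$, it follows that $|\nabla E|\le r^{O(1)}\eta^{3/2}$ and $sE^2=\frac{15}{16}+o(1)$ there, as $r\to\infty$. Using $|\partial x_i/\partial t_j|\le4n/s$, we get
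\[
\Psi=s^7\bigl(\tfrac1{16}+o(1)\bigr),\qquad
\partial_j\Psi=s^6\bigl(7-8sE^2+o(1)\bigr)=s^6\bigl(-\tfrac12+o(1)\bigr).
\]
So $\Psi$ is positive, and decreasing in every coordinate, on the box.

Write $\Psi=P-Q$ as in Lemma~\ref{l:difference}, and let $Z$ be the subscheme with Hilbert polynomial $Q$. This takes $r^{O(1)}$ components. Enlarge $Y$ by one more coordinate subvariety $V=\mathbb{P}^8\times\mathbb{P}^0\times\dotsb\times\mathbb{P}^0$ in new variables. The bounds on $\|P\|$ and $\dim Y$ follow, and Lemma~\ref{l:vanishing} gives (1).

List the monomials in the eight affine coordinates of $V$ in order of increasing degree. The first $\Psi(\kk)$ of them have degree at most $k_1$, since $\binom{k_1+8}{8}>\Psi(\kk)$. For $\ttt$ in the box, declare the standard monomials of degree $\ttt$ to be those of $Z$, together with the homogenizations of the first $\Psi(\ttt)$ monomials in the list. Because $\Psi$ is decreasing, this collection is closed under passing to divisors within the box. Let $I$ be generated by the remaining monomials in these degrees. Its Hilbert function is $Q+\Psi=P$ on the box. Since $I$ is contained in the ideal of $Z$, we have $\dim(T/I)_{\ttt}\ge Q(\ttt)>P(\ttt)$ whenever $\ttt\ge\one$ and $s>\eta^{-2}$.
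\end{proof}

%%---------------------------------------------------------------
\section{Equations for Multigraded Hilbert Schemes}\label{s:hilb}

We finish by deriving equations for Hilbert schemes. Let $X$ be a projective scheme over a field $\Bbbk$. Fix $\rho$ line bundles on $X$, write $\OO_X(\bm{p})$ for their tensor products, where $\bm{p}\in\mathbb{Z}^\rho$, and put $S_{\bm{p}}=H^0(X,\OO_X(\bm{p}))$. Choose $\bm{c}_1,\dotsc,\bm{c}_r\in\mathbb{Z}^\rho$ that span $\mathbb{Q}^\rho$, such that the bundles $\OO_X(\bm{c}_i)$ are globally generated and together embed $X$ in $Y=\prod_i\mathbb{P}(S_{\bm{c}_i})$. Let $\mathcal{K}$ be the semigroup they generate, and define $\bm{c}$ and $\mathcal{D}_d$ as in the introduction.

\begin{example}
If $X$ is a smooth projective toric variety, we may take the Hilbert basis of the nef semigroup. Indeed, for each maximal affine chart $U$, the bundle $\OO_X(\bm{c}_i)$ has a monomial section $s_i$ that does not vanish on $U$. As $\bm{c}$ is ample, $U$ is exactly the locus where all $s_i$ are nonzero. For each coordinate on $U$, some $\bm{c}_i$ has positive degree on the corresponding invariant curve, and the coordinate is then $s/s_i$ for some $s\in S_{\bm{c}_i}$. So $X\to Y$ is a closed embedding.
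\end{example}

Let $\Hilb^P_X$ parameterize the subschemes $Z\subseteq X$ with $\chi(\OO_Z(\bm{p}))=P(\bm{p})$ for all $\bm{p}$. For a finite set $\mathcal{D}\subset\mathbb{Z}^\rho$, an $R$-point of $H^P_{S_{\mathcal{D}}}$ is a collection of submodules $L_{\bm{p}}\subseteq R\otimes S_{\bm{p}}$, for $\bm{p}\in\mathcal{D}$, with locally free quotients of rank $P(\bm{p})$, such that
\begin{equation}\label{incidence}
S_{\bm{q}-\bm{p}}\,L_{\bm{p}}\subseteq L_{\bm{q}}\qquad\text{for all }\bm{p},\bm{q}\in\mathcal{D}.
\end{equation}
Both $L_{\bm{p}}$ and the annihilator of $L_{\bm{q}}$ are spanned by vectors whose entries are, up to sign, Pl\"ucker coordinates. Thus \eqref{incidence} is a system of bilinear equations on a product of Grassmannians; see \cite[\S3]{HS}.

\begin{theorem}\label{t:equations}
There is a computable constant $C$, depending only on $X$ and the chosen line bundles, such that $Z\mapsto\bigl(H^0(\II_{Z/X}(\bm{p}))\bigr)_{\bm{p}}$ defines an isomorphism $\Hilb^P_X\cong H^P_{S_{\kk+\mathcal{D}_d}}$ whenever $\deg P\le d\le\dim X$ and $\kk\in\|P\|^C\bm{c}+\mathcal{K}$.
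\end{theorem}

\begin{proof}
Put $\pi(\ttt)=\sum_it_i\bm{c}_i$, and write $\kk=\pi(\tilde{\kk})$ with $\tilde{\kk}\ge\|P\|^C\one$. Then $\pi$ maps $\square(\tilde{\kk})$ onto $\kk+\mathcal{D}_d$. Since $\|P\circ\pi\|=O(\|P\|)$, we can choose the integer $C$ so that Theorem~\ref{t:persistence} applies to $P\circ\pi$ at $\tilde{\kk}$. We can also arrange that Lemma~\ref{l:vanishing} applies, for all $\ttt\ge\tilde{\kk}$, to $X\subseteq Y$ and to every subscheme with Hilbert polynomial $P$. Both schemes in the statement are of finite type, so it suffices to compare their points over a noetherian $\Bbbk$-algebra $R$. Note that $T_{\ttt}\to R\otimes S_{\pi(\ttt)}$ is surjective for $\ttt\ge\tilde{\kk}$.

Let $Z\in\Hilb^P_X(R)$ and $\bm{p}\in\kk+\mathcal{D}_d$. By Lemma~\ref{l:vanishing} and cohomology and base change, $H^0(\OO_Z(\bm{p}))$ is a locally free quotient of $R\otimes S_{\bm{p}}$ of rank $P(\bm{p})$. Its formation commutes with base change, and the kernel cuts out $Z$. Hence the map in the statement is well defined, natural and injective.

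Conversely, let $(L_{\bm{p}})$ be an $R$-point of the target. For $\ttt\in\square(\tilde{\kk})$, let $I_{\ttt}\subseteq T_{\ttt}$ be the preimage of $L_{\pi(\ttt)}$. By \eqref{incidence}, these are the components in those degrees of the ideal $I$ that they generate. Theorem~\ref{t:persistence} shows that $(T/I)_{\ttt}$ is locally free of rank $P(\pi(\ttt))$ for all $\ttt\ge\tilde{\kk}$. So $I$ defines a subscheme $Z\subseteq Y_R$ that is flat over $R$. It lies in $X_R$, because $I_{\tilde{\kk}}$ contains equations that cut out $X$. Its Hilbert polynomial is $P$, because the $\bm{c}_i$ span $\mathbb{Q}^\rho$. Finally, $L_{\bm{p}}\subseteq H^0(\II_{Z/X}(\bm{p}))$, and equality holds since both quotients are locally free of rank $P(\bm{p})$.
\end{proof}

Theorem~\ref{t:equations} applies throughout a translate of the nef cone. At specially chosen degrees fewer conditions are needed, because there the problem reduces to a single grading.

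\begin{theorem}\label{t:two}
Let $X$ be a smooth projective toric variety and let $P$ be a Hilbert polynomial on $X$. There is an ample class $\bm{v}$ such that $\Hilb^P_X\cong H^P_{S_{\{m\bm{v},(m+1)\bm{v}\}}}$ for all $m\gg0$.
\end{theorem}

\begin{proof}
Fix a closed ball $V$ in the ample cone. Let $\mathcal{Q}$ be the set of Hilbert polynomials $Q$ on $X$ such that $Q(s\bm{v})=P(s\bm{v})$ identically in $s$ for some $\bm{v}\in V$. We claim that $\mathcal{Q}$ is finite.

Proposition~4.4 of \cite{MS} writes each Hilbert polynomial as $Q(\bm{p})=\sum_jP_j(\bm{p}-\deg u_j)$. Here $P_j$ is the Hilbert polynomial of a torus orbit closure, and the monomial $u_j$ is either $1$ or a variable times an earlier $u_i$ with $\deg P_i\ge\deg P_j$. After sorting the terms by decreasing $\deg P_j$, and keeping the order among terms of equal degree, $u_j$ has at most $j-1$ factors. Suppose that, as $Q$ ranges over $\mathcal{Q}$, the terms of degree greater than $i$ have finitely many possibilities. Their contribution to the coefficient of $s^i$ in $Q(s\bm{v})$ is bounded on $V$. Each term of degree $i$ contributes at least a fixed positive number, since $V$ is a compact set of ample classes. So the number of terms of degree $i$ is bounded, and they too have finitely many possibilities. The claim follows by descending induction on $i$.

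For each $Q\in\mathcal{Q}\setminus\{P\}$, choose a nonzero homogeneous component of $Q-P$. Take a rational point of $V$ at which none of these vanishes, and scale it to a very ample class $\bm{v}$. A subscheme $Z$ then has Hilbert polynomial $P$ if and only if $\chi(\OO_Z(s\bm{v}))=P(s\bm{v})$ for all $s$.

For a single grading and $m\gg0$, Gotzmann's theorem says that local freeness of the correct rank in degrees $m$ and $m+1$ persists, over any base; see \cite{Got} and \cite[\S4]{HS}. Repeat the proof of Theorem~\ref{t:equations} for the single line bundle $\OO_X(\bm{v})$, with this result in place of Theorem~\ref{t:persistence}. It identifies $H^P_{S_{\{m\bm{v},(m+1)\bm{v}\}}}$ with the Hilbert scheme of subschemes satisfying $\chi(\OO_Z(s\bm{v}))=P(s\bm{v})$, which is $\Hilb^P_X$.
\end{proof}

%%--REFERENCES----------------------------------------------
\begin{thebibliography}{BLM}

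\bibitem[Ab1]{Ab1}
Patience Ablett, \emph{Gotzmann's persistence theorem for smooth projective toric varieties}, \texttt{arXiv:2405.02275}.

\bibitem[Ab2]{Ab2}
Patience Ablett, \emph{Gotzmann's persistence theorem for Mori dream spaces}, \texttt{arXiv:2502.04119}.

\bibitem[ACD]{ACD}
Annetta Aramova, Kristina Crona, and Emanuela De~Negri, \emph{Bigeneric initial ideals, diagonal subalgebras and bigraded Hilbert functions}, J. Pure Appl. Algebra \textbf{150} (2000), 215--235.

\bibitem[Ara]{Ara}
Donu Arapura, \emph{Frobenius amplitude and strong vanishing theorems for vector bundles}, Duke Math. J. \textbf{121} (2004), 231--267.

\bibitem[BCR]{BCR}
Jacek Bochnak, Michel Coste, and Marie-Fran\c{c}oise Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BLM]{BLM}
St\'ephane Boucheron, G\'abor Lugosi, and Pascal Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

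\bibitem[Cid]{Cid}
Yairon Cid-Ruiz, \emph{Disconnected multigraded Hilbert schemes on $\mathbb{P}^2\times\mathbb{P}^1$}, \texttt{arXiv:2608.07704}.

\bibitem[Cro]{Cro}
Kristina Crona, \emph{Standard bigraded Hilbert functions}, Comm. Algebra \textbf{34} (2006), 425--462.

\bibitem[vdD]{vdD}
Lou van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem[Eis]{Eis}
David Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[EK]{EK}
Shalom Eliahou and Michel Kervaire, \emph{Minimal resolutions of some monomial ideals}, J. Algebra \textbf{129} (1990), 1--25.

\bibitem[Gas]{Gas}
Vesselin Gasharov, \emph{Extremal properties of Hilbert functions}, Illinois J. Math. \textbf{41} (1997), 612--629.

\bibitem[Got]{Got}
Gerd Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. \textbf{158} (1978), 61--70.

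\bibitem[HS]{HS}
Mark Haiman and Bernd Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. \textbf{13} (2004), 725--769.

\bibitem[Lov]{Lov}
L\'aszl\'o Lov\'asz, \emph{Combinatorial problems and exercises}, North-Holland, 1979.

\bibitem[MS]{MS}
Diane Maclagan and Gregory~G. Smith, \emph{Uniform bounds on multigraded regularity}, J. Algebraic Geom. \textbf{14} (2005), 137--164; numbering as in \texttt{arXiv:math/0305215}.

\bibitem[Mum]{Mum}
David Mumford, \emph{Lectures on curves on an algebraic surface}, Princeton University Press, 1966.

\bibitem[SSt]{Stahl}
Gustav S{\ae}d\'en St{\aa}hl, \emph{Gotzmann's persistence theorem for finite modules}, \texttt{arXiv:1411.7940}.

\bibitem[Sta]{Sta}
Richard~P. Stanley, \emph{Enumerative combinatorics, Volume 1}, second edition, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
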